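\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Ellis groups of definable groups over henselian and dp-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{{\mathbb Q}_p}
\newcommand{\Z}{{\mathbb Z}_p}
\newcommand{\z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
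\newcommand{\bU}{\mathbf U}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We compute the Ellis group of every group $G$ definable in a dp-finite field, and of every group definable in a henselian valued field from a class which includes all the fields $k((\Gamma))$ with $k$ a local field of characteristic zero, as well as the algebraically closed and real closed valued fields. The Ellis group is $P/P^{00}$, where $P$ is a definably amenable subgroup of $G$ obtained from minimal parabolic subgroups over finitely many residue fields. This extends the computation for $SL(2,\Q)$ by Penazzi, Pillay and Yao, and the computation for semialgebraic groups over $\Q$ and $\R$ by Yao and Zhang. The group need not be algebraic or linear, and the field may have positive characteristic.
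\end{abstract}

\section{Introduction and preliminaries}

A group $G$ definable in a structure $M$ acts on the space of ultrafilters of its externally definable subsets. Newelski \cite{Newelski} observed that the Ellis group of this flow maps onto $G/G^{00}$, and conjectured that the two agree in tame theories. Chernikov and Simon \cite{CS} proved this for definably amenable $NIP$ groups. Without amenability it fails, and the problem becomes one of identifying the Ellis group. For $SL(2,\R)$ it is $\z/2\z$ \cite{GPP}. For $SL(2,\Q)$, Penazzi, Pillay and Yao \cite{PPY} proved that it is $B/B^{00}$, with $B$ the Borel subgroup. This group is $\hat\z\times\Z^*$, as stated in the published version of their paper (the preprint has $\hat\z$).

Bao and Yao \cite{BY} extended the result to $p$-adic algebraic groups with a suitable Iwasawa decomposition. The closest work to ours is that of Yao and Zhang \cite{YZ}, who treat every group definable over $\Q$, or over an $o$-minimal expansion of $\R$. They factor out a definably amenable radical, pull back a maximal definably amenable subgroup of the semisimple quotient to a subgroup $B$, and show that the Ellis group is $B/B^{00}$. Less is known over other fields. Kirk \cite{Kirk} dealt with $SL(2,\mathbb C((t)))$, and Jagiella \cite{Jagiella} showed that the Ellis group of $SL(2,K)$ maps onto $B/B^{00}$ for infinite $NIP$ fields $K$. Here we treat all definable groups over the following fields.

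\begin{Def}
A valued field $(K,v)$, with $K$ infinite and $v$ possibly trivial, is {\em classical} if it is henselian and $NIP$, its residue field $Kv$ is finite, algebraically closed or real closed, and $Kw$ is perfect for every coarsening $w$ of $v$, including the trivial one.
\end{Def}

Examples are the finite extensions of $\Q$, its maximal unramified extension, all algebraically closed or real closed valued fields, the fields $k((\Gamma))$ with $k$ local of characteristic $0$ and $\Gamma$ any ordered abelian group, and $\mathbb F_p^{alg}((\Gamma))$ with $\Gamma$ $p$-divisible. (When $k$ is $p$-adic we use the composite valuation.) By Johnson's classification \cite{Johnson}, conjectured in \cite{HHJ}, every infinite dp-finite field is classical for some valuation.

Let $G$ be a group definable with parameters on a subset of $K^n$, where $(K,v)$ is classical. We prove the following.

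\begin{itemize}
\item There is a definable homomorphism $G\to\prod_j\Aut(\bS_j)(k_j)$ with definably amenable kernel, whose image contains $\prod_j\bS_j(k_j)^+$. Here the $k_j$ are residue fields of finitely many definable coarsenings of $v$, and the $\bS_j$ are isotropic semisimple groups. See Theorem \ref{structure}.
\item Let $P$ be the subgroup of $G$ stabilizing a chosen minimal parabolic subgroup of each $\bS_j$. Then $P$ is definably amenable, and has a dense orbit on the universal minimal externally definable flow of $G$. See Proposition \ref{pair} and Lemma \ref{flow}.
\item The Ellis group of $G$ is isomorphic to $P/P^{00}$ as a topological group. The same holds in the pure field language, and so for every group definable in a dp-finite field. See Theorem \ref{main} and Corollary \ref{pure}.
\end{itemize}

The shape of the answer is that of \cite{PPY} and \cite{YZ}, but the proof has to be different. Those papers use finitely satisfiable generic types which come from the local compactness of the standard model. Over $\R((t))$ or $\Q((t))$ there is no such model. Moreover a bounded group such as $SL(2,\Q[[t]])$ need not be definably amenable, so the relevant semisimple groups are found at several levels of the valuation. We replace compact groups by groups all of whose eigenvalues have modulus one, and construct invariant measures on them. We replace the Iwasawa decomposition by the big cell $PQ$, where $Q$ is opposite to $P$. The dynamical part of the argument then works in any $NIP$ structure. Unlike \cite{PPY}, it does not exhibit an explicit almost periodic type.

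The rest of this section collects background. Section 2 treats the pieces from which a definable group is assembled. Section 3 contains the main results, and Section 4 has examples and questions. Definable always means with parameters. The groups in the main results live in the field sort, but auxiliary groups and maps may involve imaginaries.

\subsection{Topological dynamics}

Let $M$ be $NIP$. Its expansion $M^{\ext}$ by all externally definable sets is $NIP$, and all types over $M^{\ext}$ are definable \cite{Shelah}. For a definable group $G$, identified with $G(M)$, we write $S_G$ for $S_G(M^{\ext})$, and $[X]$ for the clopen set given by $X\subseteq G$. When $M=\Q$ this is the type space used in \cite{PPY}.

We use the following standard facts \cite{Glasner,Newelski}. The group $G$ is dense in $S_G$, and its multiplication extends to a semigroup operation $s*t=\lim_{g\to s}gt$, which is continuous in $s$. The minimal subflows are the minimal left ideals. If $\cM$ is one of them and $\alpha\in\cM$, then $z\mapsto z*\alpha$ is a homeomorphism of $\cM$, and $\alpha*\cM$ is a group. Its isomorphism type does not depend on $\cM$ or $\alpha$, and it is called the {\em Ellis group} of $G$. It carries the quasi-compact $\tau$-topology: if $e$ is its identity, the closure of a subset $A$ consists of those of its elements which are limits of nets $g_ia_i$ with $g_i\in G$, $g_i\to e$ and $a_i\in A$.

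The next lemma is a familiar consequence of $NIP$.

\begin{Lemma}\label{tame}
Let $s\in S_G$, let $X\subseteq G$ be externally definable, and let $\emptyset\ne Y\subseteq S_G$. Then $\{y\in Y:s*y\in[X]\}$ and its complement in $Y$ are not both dense in $Y$.
\end{Lemma}
\begin{proof}
Suppose they are. We choose $g_1,g_2,\ldots\in G$ so that, for each $n$, the sets $[g_i^{-1}X]$ with $i\le n$ cut $Y$ into $2^n$ nonempty pieces. Given $g_1,\ldots,g_n$, each piece is open in $Y$, so contains points $y,y'$ with $s*y\in[X]$ and $s*y'\notin[X]$. These are finitely many open conditions on $s$, so some $g_{n+1}\in G$ satisfies them too. The resulting translates of $X$ are independent, contradicting $NIP$.
\end{proof}

\subsection{Model theory}

A definable group $B$ is {\em definably amenable} if it has a left invariant Keisler measure. The component $B^{00}$ is computed in a monster model, and $\chi:S_B\to B/B^{00}$ denotes the natural continuous surjection. Note that $\chi(B)$ is dense.

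\begin{Fact}\label{nip}
Assume $NIP$.
\newline
(i) Definable amenability and $B^{00}$ are unchanged on passing from $M$ to $M^{\ext}$.
\newline
(ii) An extension of a definably amenable group by a definably amenable group is definably amenable.
\newline
(iii) If $B$ is definably amenable, there is a minimal subflow $\cI\subseteq S_B$ in which every nonempty open set contains $\cI\cap\chi^{-1}(A)$ for some nonempty open $A\subseteq B/B^{00}$.
\end{Fact}

Part (i) is from \cite{CPS}, as is the definability of all Keisler measures over $M^{\ext}$. The latter gives (ii): if $\nu$ is invariant on a normal subgroup $N$, then $gN\mapsto\nu(g^{-1}X\cap N)$ is a uniform limit of definable step functions, and we integrate it over the quotient.

Part (iii) is a form of Baire-generic compact domination \cite[Section 5.2]{CS}. That theorem concerns the orbit closure of a global strongly $f$-generic type. It says that, for definable $X$, the points of $B/B^{00}$ whose fibre in this orbit closure meets both $X$ and its complement form a closed nowhere dense set $E_X$. Choose $\cI$ inside the restriction of the orbit closure to $M^{\ext}$. If $[X]$ meets $\cI$, finitely many translates of the closed set $\chi([X]\cap\cI)$ cover $B/B^{00}$. We take for $A$ its interior with $E_X$ removed.

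Call a definable group {\em hereditarily amenable} if all its definable subgroups are definably amenable. Groups which are amenable as abstract groups have this property. It passes to definable subgroups and, by (ii), to extensions and finite products.

\subsection{Valued fields and algebraic groups}

Call a henselian valuation {\em basic} if it has residue characteristic $0$, or is finitely ramified of mixed characteristic, or is defectless Kaplansky.

\begin{Fact}\label{valued}
(i) An $NIP$ henselian valuation, all of whose coarsenings have perfect residue field, is a composition of at most two basic valuations.
\newline
(ii) Let $u$ be a basic valuation on $K$ with maximal ideal $\m$, and expand $(K,u)$ by any structure on the field $Ku$. Then the definable subsets of $(Ku)^n$ are those definable in this structure on $Ku$.
\newline
(iii) In the situation of (ii), let $X\subseteq K^n$ be definable. There are polynomials $f_1,\ldots,f_r$ over $K$ and $e\ge1$ such that membership of $x$ in $X$ depends only on the sets $f_i(x)(1+\m^e)$.
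\end{Fact}

Part (i) is the theorem of Anscombe and Jahnke \cite{AJ}. Part (iii) is elimination of field quantifiers: see \cite{Flenner} for characteristic $0$, \cite{HH} for Kaplansky fields, and \cite[Appendix A]{Rideau} for its persistence under expansions. For (ii) see \cite{HH,JS}, and \cite[Section 6]{ADJ} in the finitely ramified case.

Now let $(K,v)$ be classical. A coarsening $w$ of $v$ is externally definable, so $(K,v,w)$ is $NIP$. Write $\bar v$ for the induced valuation on $Kw$. Then $(Kw,\bar v)$ is classical or finite. By (i) and (ii), every subset of $(Kw)^n$ definable in $(K,v,w)$ is definable in $(Kw,\bar v)$. We use this without comment. When $v$ is nontrivial, (iii) has the following consequence.

\begin{quote}
(T) For each definable $X\subseteq K^n$ there are finitely many polynomials such that membership in $X$ is locally constant on each set on which a specified subset of them vanishes and the others do not.
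\end{quote}

This also holds for a real closed field with its order topology. It implies that $K$ is algebraically bounded. Thus the dimension of a definable set, defined as that of its Zariski closure, is additive in fibres, and finite sets in a definable family have bounded size \cite{vdD}.

For a semisimple group $\bS$ over a field $k$, let $\bS(k)^+$ be the group generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups. A $k$-cocharacter $\lambda$ gives opposite parabolic subgroups $\bP_{\pm\lambda}$, with unipotent radicals $\bU_{\pm\lambda}$. If $\bS$ is adjoint, then $\Aut(\bS)$ is a linear algebraic group with identity component $\bS$. The next statements come from \cite{Tits}, \cite[Sections 3, 4 and 7]{BT65} and \cite[Section 6]{BT73}.

\begin{Fact}\label{alg}
Let $k$ be infinite, and let $\bS$ be an adjoint semisimple $k$-group whose $k$-simple factors $\bS_i$ are isotropic.
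\newline
(i) $\bS(k)^+=\prod_i\bS_i(k)^+$ is Zariski dense, and each $\bS_i(k)^+$ is a nonabelian simple group.
\newline
(ii) If $\bS$ is $k$-simple and $\lambda$ is nontrivial, then $\bU_\lambda(k)$ and $\bU_{-\lambda}(k)$ generate $\bS(k)^+$.
\newline
(iii) The minimal parabolic $k$-subgroups are conjugate. The group $\bU_\lambda(k)$ acts simply transitively on the parabolic $k$-subgroups opposite to $\bP_\lambda$.
\newline
(iv) One can choose $\lambda$ so that $\lambda(k^*)\subseteq\bS(k)^+$ and $\bP_{\pm\lambda}$ are minimal. Their intersection is then the centralizer of a maximal split torus. Each of $\bU_{\pm\lambda}(k)$ has a definable normal series whose quotients are $k$-vector spaces on which $\lambda(t)$ acts by a scalar $t^i$, $i\ne0$.
\end{Fact}

In (iv) one takes a regular element of the coroot lattice of the split subgroup given by \cite[7.2]{BT65}.

\section{The building blocks}

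Unless otherwise stated $(K,v)$ is classical. We extend $v$ to $K^{alg}$, which can be done in only one way.

\subsection{Elliptic groups}

\begin{Def}
An element $a\in K^{alg}$ has {\em modulus one} if $v(a)=0$ and, in case $Kv$ is real closed, the residue of $a$ in $Kv(\sqrt{-1})$ has norm $1$. A group $H\le GL(n,K)$ is {\em elliptic} if all eigenvalues of its elements have modulus one. For any $H\le GL(n,K)$, let $\Delta(H)$ be the smallest convex subgroup of $vK$ whose divisible hull contains the values of these eigenvalues.
\end{Def}

Let $\varphi$ be a homomorphism of linear algebraic groups. The eigenvalues of $\varphi(g)$ lie in the group generated by those of $g$. If $\varphi$ has finite kernel, then each eigenvalue of $g$ has a power in the group generated by those of $\varphi(g)$. (Restrict $\varphi$ to the diagonalizable group generated by the semisimple part $g_s$.) So ellipticity passes to images under $\varphi$. Both ellipticity and $\Delta(H)$ are unchanged by algebraic homomorphisms with finite kernel, and by passing to subgroups of finite index.

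\begin{Lemma}\label{aniso}
If a linear algebraic $K$-group $\mathbf H$ contains no nontrivial split torus, then $\mathbf H(K)$ is elliptic.
\end{Lemma}
\begin{proof}
Let $g\in\mathbf H(K)$. As $K$ is perfect, some power $t$ of $g_s$ is a $K$-point of a $K$-torus in $\mathbf H$. This torus has no nontrivial $K$-character, so the Galois conjugates of any of its characters have trivial product. Hence each eigenvalue of $t$ has norm $1$ from a splitting field to $K$. By henselianity, conjugate elements have equal values, and conjugate units have conjugate residues. The lemma follows.
\end{proof}

Elliptic groups take the place of $SL(2,\Z)$. The descending sequence of lattices in the next proof is in the spirit of N\'eron's smoothening process. It need not terminate, but the part of the group which it has not yet resolved shrinks geometrically.

\begin{Prop}\label{elliptic}
Every definable elliptic group $H\le GL(n,K)$ is definably amenable, and hence hereditarily amenable.
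\end{Prop}
\begin{proof}
We allow $K$ to be finite, and use induction on the number of nontrivial basic valuations of which $v$ is composed.

Suppose $v$ is trivial. If $K$ is finite or algebraically closed, $H$ is finite or stable, so definably amenable. If $K$ is real closed, let $\bS$ be the adjoint semisimple quotient of the identity component of the Zariski closure of $H$. A finite index subgroup of $H$ maps, with solvable kernel, onto an elliptic subgroup of finite index in $\bS(K)$. So $\bS$ is anisotropic, and $\bS(K)$ is definably compact. We conclude by \cite{HPP} and Fact \ref{nip}(ii).

Otherwise let $u$ be the first basic valuation in the composition, with ring $\cO$, maximal ideal $\m$ and residue field $k$. We work in $(K,v,u)$. Fix a finitely generated subgroup $F\le H$, finitely many definable sets $X\subseteq H$, and $\epsilon>0$. By compactness of the space of measures, it suffices to find a Keisler measure $\mu$ on $H$ with $|\mu(gX)-\mu(X)|\le\epsilon$ for these $X$ and all $g\in F$. Choose $f_1,\ldots,f_r$ and $e$ as in Fact \ref{valued}(iii), for all the sets $X$ at once. Replacing the given representation by a sum of its tensor powers, we may assume that the $f_l$ are linear forms on the matrix algebra $M_n(K)$.

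The $\cO$-span of a finitely generated subgroup of $H$ is a finitely generated algebra with a polynomial identity, in which all words in the generators are integral over $\cO$. By Shirshov's theorem \cite[Section 4.2]{Rowen} such an algebra is a finite $\cO$-module. It is therefore free of rank at most $n^2$.

Put $F_0=F$. Given $F_i$, let $A_i$ be its $\cO$-span, and let $\bar A_i=A_i/\m A_i$. Let $\mathbf C_i$ be the identity component of the Zariski closure of the image of $F_i$ in $\bar A_i^\times$, and let $F_{i+1}$ be its preimage in $F_i$. Inductively each $F_i$ is normal of finite index in $F$, and so is finitely generated.

For a linear form $f$ and $g\in F$, put $m_i(g)=\min\{u(f(x)):x\in gF_i\}$, possibly $\infty$. This minimum exists, and is also the minimum over $gA_i$. Call $g$ {\em $i$-bad} for $f$ if $m_{i+1}(g)>m_i(g)$. This depends only on $gF_{i+1}$.

\vspace{2mm}\noindent
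{\em Claim.} The proportion of $i$-bad cosets in $F/F_{i+1}$ is at most $(1-n^{-2})^{i+1}$.

\noindent
{\em Proof of claim.} If $m_i(g)=\infty$, nothing in $gF_i$ is bad at stage $i$ or later. Otherwise write $m_i(g)=u(c)$. Then $\bar f(x)=\res(c^{-1}f(gx))$ is a nonzero linear form on $\bar A_i$.

If $g$ is not $i$-bad, $\bar f$ does not vanish identically on $\mathbf C_i$. The image of $F_{i+2}$ is dense in the connected group $\mathbf C_i$, so $m_{i+2}(g)=u(c)$. Thus an $(i+1)$-bad element is $i$-bad.

Next choose at most $n^2$ elements $y_j\in F_i$ whose images form a basis of $\bar A_i$. For each $x\in F_i$ the images of the $y_jx$ also form a basis, so some $\bar f(y_jx)$ is nonzero. Hence $n^2$ translates of $\{x\in F_i:\bar f(x)\ne0\}$ cover $F_i$. For $x$ in this set, $gx$ is not $i$-bad. So within each coset of $F_i$ the proportion of $i$-bad cosets is at most $1-n^{-2}$. The claim follows.

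\vspace{2mm}
Fix $i$ with $r(1-n^{-2})^{i+1}\le\epsilon$, and put $A=A_i$. Consider the definable groups
$$H_0=H\cap(1+\m^eA),\qquad H_1=\{h\in H\cap A^\times:\bar h\in\mathbf C_i\},\qquad H_2=FH_1.$$
Both $H_0$ and $H_1$ are normal in $H_2$, and $H_2/H_1$ is a quotient of $F/F_{i+1}$. The image of $H_1$ in $\bar A^\times$, acting on $\bar A$ by left multiplication, is an elliptic group definable in $(k,\bar v)$. By induction it is definably amenable. The kernel of the map from $H_1/H_0$ to this image is nilpotent. So $H_2/H_0$ has an invariant measure $\nu$. Let $\mu$ be any Keisler measure on $H_2$ which projects to $\nu$.

The preimage in $H_1$ of a proper Zariski closed subset of $\mathbf C_i$ is null. Otherwise take an irreducible counterexample of least dimension. It has infinitely many translates under the dense image of $H_1$, with equal positive measures and null pairwise intersections, which is impossible.

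Suppose $g\in F$ is not $i$-bad for any $f_l$. For each $l$, either $f_l$ vanishes on $gA$, or $f_l(gh)=cf'(h)$ for a linear form $f':A\to\cO$ whose reduction is not identically zero on $\mathbf C_i$. In the second case $f'(h)$ is a unit outside an $H_0$-invariant null subset of $H_1$. Where it is a unit, $f'(h)(1+\m^e)$ depends only on $hH_0$. By the claim, the cosets $gH_1$ for such $g$ have total measure at least $1-\epsilon$.

So there is an $H_0$-invariant definable $Y\subseteq H_2$, of measure at least $1-\epsilon$, such that each $X\cap Y$ is $H_0$-invariant. For every $g\in F$ we get $\nu(X\cap Y)\le\mu(gX)\le\nu(X\cap Y)+\epsilon$, as required.
\end{proof}

\subsection{Unbounded open subgroups}

In rank one the next lemma is essentially a theorem of Tits, and the first half of the proof is Prasad's contraction argument \cite{Prasad}. Arguments of this kind in higher rank appear in \cite{GHM}. We prove the form we need.

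\begin{Lemma}\label{open}
Let $(K,v)$ be a perfect, nontrivially valued henselian field, and $\bS$ an adjoint $K$-simple group. Let $H$ be an open subgroup of $\bS(K)$ whose normalizer $H'$ in $\bS(K)$ satisfies $\Delta(H')=vK$. Then $H\supseteq\bS(K)^+$.
\end{Lemma}
\begin{proof}
Embed $\bS$ in $SL(n)$. Suppose first that $v$ has a coarsening of rank one. As it gives the same topology, we may assume $v$ has rank one. Take $g\in H'$ with an eigenvalue of nonzero value. After replacing $g$ by a power, the Zariski closure of $\langle g_s\rangle$ is a $K$-torus $\mathbf T$. The map $\theta\mapsto v(\theta(g_s))$ is a nonzero Galois invariant homomorphism from the character group of $\mathbf T$ to $\R$. So there is a $K$-cocharacter $\lambda$ of $\mathbf T$ such that $\langle\theta,\lambda\rangle$ and $v(\theta(g_s))$ have the same sign for all weights $\theta$ of $\mathbf T$ acting on $M_n$ by conjugation. It is nontrivial. Conjugation by powers of $g$ sends each element of $\bU_\lambda(K)$ towards $1$, hence into $H$. As $g$ normalizes $H$, we have $\bU_\lambda(K)\subseteq H$. Likewise $\bU_{-\lambda}(K)\subseteq H$, and Fact \ref{alg}(ii) applies.

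Now suppose that $v$ has no coarsening of rank one. Writing $\bS$ as a Weil restriction, we may assume it is absolutely simple. Let $\sigma$ be a nontrivial irreducible representation of $\bS$ over $K^{alg}$. The open group $H'$ is Zariski dense, so by Burnside's theorem there are $a_i\in H'$ such that the $\sigma(a_i)$ form a basis of the matrix algebra. Let $K_0$ be any finitely generated subfield of $K$ such that $\bS$ and the $a_i$ are defined over $K_0$, and $\sigma$ over $K_0^{alg}$. It suffices to show that $\bS(K_0)^+\subseteq H$.

The group $vK_0$ has finite rank, so it is bounded in $vK$. Choose $\gamma>vK_0$ such that $H$ contains every $s\in\bS(K)$ for which all entries of $s-1$ have value greater than $\gamma$. Choose $g\in H'$ such that the least value $-\eta$ of an entry of $\sigma(g)$ is less than $-\gamma$. These entries are $K_0^{alg}$-linear combinations of the traces $\tr\sigma(ga_i)$. So for some $h=ga_i$ the trace of $\sigma(h)$, and hence one of its eigenvalues, has value at most $-\eta/2$.

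Let $w$ be the coarsening of $v$ by the convex subgroup generated by $\eta$. It is trivial on $K_0$, and $\sigma(h)$ is $w$-integral. Since $\sigma$ is a finite morphism, $h\in\bS(\cO_w)$. The reduction map $\bS(\cO_w)\to\bS(Kw)$ is onto by Hensel's lemma, and its kernel lies in $H$. The image $\bar H$ of $H\cap\bS(\cO_w)$ is open by the choice of $\gamma$, and is normalized by $\bar h$. Now $\bar v$ has a rank one coarsening, for which $\bar h$ has an eigenvalue of nonzero value. By the first case $\bar H\supseteq\bS(Kw)^+$. Hence $\bS(K_0)^+\subseteq H$.
\end{proof}

\subsection{Extensions of vector groups}

Unipotent subgroups of a quotient of $G$ need not come with definable lifts to $G$. The following lemma is the substitute.

\begin{Lemma}\label{lift}
Work in a monster model of an $NIP$ theory. Let $A\lhd B$ and $D$ be definable subgroups of a definable group, with $D$ normalizing $A$ and $B$. Suppose that $B/A$ is definably isomorphic to $k^n$ for an infinite definable field $k$, and that $D$ acts on $k^n$ through an infinite group of scalars. Then $A/A^{00}\to B/B^{00}$ is an isomorphism.
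\end{Lemma}
\begin{proof}
The group $(k^n)^{00}$ is a subspace of bounded index, so equals $k^n$. Thus $B=AB^{00}$, which is surjectivity.

The centralizers of the bounded group $A/A^{00}$ in $B$ and in $D$ are type-definable of bounded index, so contain $B^{00}$ and $D^{00}$. Hence $C=B^{00}/A^{00}$ is a central extension of $k^n$ by the bounded group $C_0=(A\cap B^{00})/A^{00}$. The centralizer in $B^{00}$ of any element of $C$ is again type-definable of bounded index. So $C$ is abelian.

Choose $d\in D^{00}$ acting on $k^n$ by a scalar other than $1$. Then $x\mapsto dxd^{-1}x^{-1}$ is an endomorphism of $C$ which kills $C_0$ and induces a bijection of $k^n$. Its image is therefore a complement to $C_0$. The preimage of this complement in $B^{00}$ is type-definable of bounded index, so is all of $B^{00}$. Thus $C_0$ is trivial.
\end{proof}

\subsection{Linear representations}

In characteristic $0$ the next result can be obtained from the adjoint representation; see \cite{AH,HHP}. We use higher jets, which work in every characteristic. The use of generic translations follows \cite{Pillay}.

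\begin{Prop}\label{linear}
Suppose that $v$ is nontrivial or $K$ is real closed. Every group $G$ definable on a subset of $K^n$ has a definable homomorphism to some $GL(m,K)$ whose kernel is amenable as an abstract group.
\end{Prop}
\begin{proof}
We find a homomorphism whose kernel consists of elements with finite conjugacy class. Such a kernel is locally virtually abelian, hence amenable. The sizes of these classes are bounded, so the requirement is first order in the parameters of the homomorphism. We may therefore work in a $|K|^+$-saturated elementary extension $\K$.

A germ of a function at a point of $\K^d$ is {\em Nash} if it comes from the henselization of the local ring of affine space at that point. Call a germ $\varphi$ {\em $q$-Nash} if its $q$th power is Nash, where $q$ is a power of the characteristic exponent. In coordinates $x$ centred at the point, it is determined by its expansion in $\K[[x^{1/q}]]$. A composite of a $q$-Nash map and a $q'$-Nash map is $qq'$-Nash.

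Let $X$ be $K$-definable, and let $b\in X(\K)$ be generic, meaning that its transcendence degree over $K$ is $\dim X$. Choose a subtuple $b'$ which is a transcendence basis. By (T), $X$ agrees near $b$ with the locus of $b$ over $K$. For some $q$ depending only on $X$, the $q$th powers of the coordinates of $b$ are separable over $K(b')$. By the implicit function theorem, $X$ is then near $b$ the graph of a $q$-Nash map defined near $b'$. Applying this to $G$ gives a chart at each generic point. Applying it to the graph of multiplication shows that multiplication is $q$-Nash in these charts at every generic point of $G\times G$.

If $b$ and $gb$ are generic, left translation by $g$ is $q^2$-Nash at $b$. Indeed, for $t$ generic over $K(g,b)$, the pairs $(t,b)$ and $(gt^{-1},tb)$ are both generic. The same holds for right translations. If $b$ and $gbg'$ are generic, then $y\mapsto gyg'$ is $q^6$-Nash at $b$, as we see by factoring it through $tb$ and $tbg'$ for $t$ generic over $K(g,g',b)$. Rename $q^6$ as $q$.

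Fix a generic $a$ and put $c_g(y)=gya^{-1}g^{-1}a$. This is an action of $G(\K)$ which fixes $a$, and every $c_g$ is $q$-Nash at $a$. By substitution $G(\K)$ acts on $\bigcup_i\K[[x^{1/q^i}]]$. Let $R$ be the subring generated by all the translates of $\K[[x]]$. It is invariant, and
$$\K[[x]]\subseteq R\subseteq\K[[x^{1/q}]].$$
So $R$ is a local ring, finite over $\K[[x]]$. Let $\mathfrak n$ be its maximal ideal, and let $\rho_j$ be the representation of $G(\K)$ on the finite-dimensional space $R/\mathfrak n^j$.

By the Artin--Rees lemma, $\mathfrak n^j$ contains all elements of $R$ of large enough order. Hence the entries of $\rho_j(g)$ are polynomials in the $q$th roots of finitely many coefficients of the expansion of $c_{g^{-1}}$. These coefficients are definable functions of $g$, because a Taylor polynomial of a Nash germ is characterized by the usual estimate on the remainder. So $\rho_j$ is definable.

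By (T) there is $D$, independent of $g$, such that each coordinate $\psi$ of $c_g(x)-x$ satisfies a nonzero polynomial equation $f(x,\psi)=0$ of degree at most $D$. If $\psi\ne0$ we may assume $f(x,0)\ne0$. Then $\psi$ divides $f(x,0)$, so has order at most $D$. Take $j>qD$. For $g\in\ker\rho_j$, each $\psi$ has order at least $j/q$, and so is zero. Thus $g$ commutes with $ya^{-1}$ for all $y$ near $a$. Its centralizer has dimension $\dim G$, and its conjugacy class is finite.
\end{proof}

\section{Arbitrary definable groups}

We first construct two opposite ``parabolic'' subgroups of $G$, and then use them to study a minimal subflow and its Ellis group.

\subsection{Parabolic subgroups}

\begin{Def}
A definable homomorphism $\rho:G\to\Aut(\bS)(k)$ is {\em standard} if the following hold. The field $k$ is infinite and is the residue field of a definable coarsening of $v$. The group $\bS$ is a nontrivial adjoint semisimple $k$-group, whose $k$-simple factors are isotropic and are permuted transitively by $G$. Finally $\rho(G)\supseteq\bS(k)^+$.
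\end{Def}

\begin{Theorem}\label{structure}
Let $(K,v)$ be classical, and let $G$ be a group definable on a subset of $K^n$. There are standard homomorphisms $\rho_j:G\to\Aut(\bS_j)(k_j)$, for $1\le j\le r$ with $r\ge0$, such that $\pi=(\rho_1,\ldots,\rho_r)$ has hereditarily amenable kernel and $\pi(G)\supseteq\prod_j\bS_j(k_j)^+$.
\end{Theorem}
\begin{proof}
Call a group {\em good} if it has finitely many standard homomorphisms with hereditarily amenable common kernel. A group is good if it has finitely many definable surjections onto good groups, with hereditarily amenable common kernel.

We first show that $G$ is good. If $K$ is algebraically closed and $v$ is trivial, $G$ is stable and we take $r=0$. Otherwise Proposition \ref{linear} reduces us to a definable group $H\le GL(n,K)$. We use induction on the dimension $d$ of its Zariski closure $\mathbf H$, for all classical fields at once.

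The group $H$ acts, with virtually solvable kernel, on the adjoint semisimple quotient of $\mathbf H^0$. Grouping the simple factors of this quotient into $H$-orbits reduces us to the following situation.
\begin{quote}
$(*)$ $H\le\Aut(\bS)(K)$, where $\bS$ is adjoint semisimple of dimension at most $d$, $H$ permutes the $K$-simple factors transitively, and $H\cap\bS(K)$ is Zariski dense in $\bS$.
\end{quote}

\noindent
{\em Case (i).} $H$ is elliptic. Then it is good by Proposition \ref{elliptic}. This includes the case $d=0$.

\vspace{2mm}\noindent
{\em Case (ii).} $H$ is not elliptic and $\Delta(H)=vK$. We show that the inclusion is standard. The factors of $\bS$ are isotropic by Lemma \ref{aniso} and transitivity. If $v$ is trivial, $K$ must be real closed. Then $H\cap\bS(K)$ has finite index in $\bS(K)$, so contains $\bS(K)^+$. If $v$ is nontrivial, $H\cap\bS(K)$ is open by (T). Its projection $H'$ to some simple factor $\bS_1$ has $\Delta(H')=vK$, and $H'$ normalizes the open subgroup $H\cap\bS_1(K)$ of $\bS_1(K)$. By Lemma \ref{open}, $H\supseteq\bS_1(K)^+$. By transitivity, $H\supseteq\bS(K)^+$.

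\vspace{2mm}\noindent
{\em Case (iii).} $H$ is not elliptic and $\Delta=\Delta(H)\ne vK$. Embed $\Aut(\bS)$ in some $GL(n)$. An element $\gamma$ lies in $\Delta$ exactly when $|\gamma|\le-v(c)$ for some coefficient $c$ of the characteristic polynomial of an element of $H$. So the coarsening $w$ of $v$ by $\Delta$ is definable. Let $\cO$, $\m$ and $k$ be its ring, maximal ideal and residue field, and let $A$ be the $\cO$-span of $H$.

The algebra $A$ may not be a finite $\cO$-module. However, its finitely generated submodules are free of rank at most $n^2$. So each element of $A$ is a combination of $n^2$ elements of $H$, and $A$ is definable. Also $\bar A=A/\m A$ has dimension at most $n^2$. Left multiplication gives a definable homomorphism $H\to GL(\bar A)$, whose image we call $\bar H$.

The eigenvalues of the image $\bar h$ of $h$ are exactly the residues of those of $h$. In one direction, the reduction of the characteristic polynomial of $h$ annihilates $\bar h$. Conversely, suppose $f\in\cO[X]$ and $\bar f(\bar h)=0$. Then $f(h)=ca$ with $c\in\m$ and $a\in A$. By Shirshov's theorem $a$ is integral over $\cO$, so $\bar f$ vanishes at the residue of every eigenvalue of $h$.

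It follows that the kernel of $H\to\bar H$ is elliptic, that $\bar H$ is not elliptic (so $k$ is infinite), and that $\Delta(\bar H)$ is the whole value group $\Delta$ of $(k,\bar v)$. It remains to show that $\bar H$ is good.

The Zariski closure of $\bar H$ has dimension at most $d$. To see this, suppose some monomials of degree at most $i$ in the coordinates of $\bar A$ are linearly independent on the image of $H$. They are then independent on the image of a finite subset of $H$. On the free $\cO$-module spanned by this subset, the coordinates lift to $\cO$-linear forms. The same monomials in the lifted forms are $K$-independent on $H$. So the Hilbert function of $\bar H$ is bounded by that of $H$.

Now apply the reduction to $(*)$ to $\bar H$, obtaining groups $H'\le\Aut(\bS')(k)$. If $\dim\bS'<d$, then $H'$ is good by induction. If $\dim\bS'=d$, the map from the Zariski closure of $\bar H$ to $\Aut(\bS')$ has finite kernel. Then $\Delta(H')=\Delta$, and $H'$ is good by Case (ii). This finishes the induction.

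\vspace{2mm}
So $G$ is good. Discard standard homomorphisms until none can be omitted without changing the common kernel. Then for each $j$ the group $\rho_j(\bigcap_{i\ne j}\ker\rho_i)$ is a nontrivial normal subgroup of $\rho_j(G)$. By Fact \ref{alg}(i) and transitivity, $\bS_j(k_j)^+$ is a minimal normal subgroup of $\rho_j(G)$ with trivial centralizer. So it lies in every nontrivial normal subgroup. Hence $\pi(G)\supseteq\prod_j\bS_j(k_j)^+$.
\end{proof}

Fix such a $\pi$, with kernel $N$. For each $j$ choose $\lambda_j$ as in Fact \ref{alg}(iv), and write $\bP_j^\pm$ and $\bU_j^\pm$ for the corresponding subgroups of $\bS_j$. Define
$$P=\{g\in G:\rho_j(g)\bP_j^+=\bP_j^+\text{ for all }j\},$$
define $Q$ in the same way using the $\bP_j^-$, and put $L=P\cap Q$. If $r=0$, all three groups are $G$.

\begin{Prop}\label{pair}
The definable subgroups $P$, $Q$ and $L$ have the following properties.
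\newline
(A) $P$ and $Q$ are definably amenable.
\newline
(B) Any finitely many left translates of $PQ$ have a common point.
\newline
(C) The maps $L/L^{00}\to P/P^{00}$ and $L/L^{00}\to Q/Q^{00}$ are isomorphisms.
\end{Prop}
\begin{proof}
In (A) and (C) we treat $P$, the case of $Q$ being symmetric.

(A) The group $\bP_j^+$ has a solvable normal subgroup, generated by $\bU_j^+$ and a maximal split torus, whose quotient has no nontrivial split torus. So $\bP_j^+(k_j)$ is hereditarily amenable, by Lemma \ref{aniso} and Proposition \ref{elliptic}. A finite index subgroup of $\pi(P)$ lies in $\prod_j\bP_j^+(k_j)$, and $N$ is hereditarily amenable. Now use Fact \ref{nip}(ii).

(B) Let $U=\pi^{-1}(\prod_j\bU_j^+(k_j))$. It maps onto this product. By Fact \ref{alg}(iii), $g\in UQ$ whenever $\rho_j(g)\bP_j^-$ is opposite to $\bP_j^+$ for all $j$. Let $g_1,\ldots,g_m\in G$. Each $\rho_j(g_i)\bP_j^+$ is conjugate to $\bP_j^+$. So the elements of $\bS_j$ which move $\bP_j^-$ to a subgroup opposite to all of them form a nonempty Zariski open set. This set contains some $s_j\in\bS_j(k_j)^+$. Any $g$ with $\pi(g)=(s_j)_j$ lies in every $g_iPQ$.

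(C) By Fact \ref{alg}(iii) again, $P=UL$ and $U\cap L=N$. By Fact \ref{alg}(iv) there is a series from $N$ to $U$ such that Lemma \ref{lift} applies at each step, with $D=\pi^{-1}(\lambda_j(k_j^*))$ for the appropriate $j$. So in the monster model $U=NU^{00}$ and $N\cap U^{00}=N^{00}$. The first equation gives $P=U^{00}L$, and hence surjectivity. The group $U^{00}L^{00}$ is type-definable of bounded index in $P$ and is contained in $P^{00}$, so equals $P^{00}$. Therefore
$$L\cap P^{00}=(L\cap U^{00})L^{00}=N^{00}L^{00}=L^{00},$$
which is injectivity.
\end{proof}

\subsection{A minimal subflow}

Until the end of the proof of Theorem \ref{ellis}, $G$ is a group definable in an arbitrary $NIP$ structure $M$, and $P$, $Q$ and $L=P\cap Q$ are definable subgroups satisfying (A), (B) and (C). By Fact \ref{nip}(i) we may assume $M=M^{\ext}$. Using (C), identify $L/L^{00}$, $P/P^{00}$ and $Q/Q^{00}$ with one compact group $C$, and write $\chi$ for all three projections.

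In the monster model define
$$\delta(ab)=\chi(a)\chi(b)\qquad(a\in P,\ b\in Q).$$
Two factorizations of the same element differ by an element of $L$, so $\delta$ is well defined. Preimages of closed sets are type-definable over $M$, so $\delta$ induces a continuous map $[PQ]\to C$. We have $\delta(as)=\chi(a)\delta(s)$ for $a\in P$ and $s\in[PQ]$.

By (B), the subflow $\bigcap_{g\in G}g[PQ]$ is nonempty. Fix a minimal subflow $\cM$ of it. Fix also a minimal $Q$-subflow $\cI\subseteq S_Q$ as in Fact \ref{nip}(iii).

\begin{Lemma}\label{flow}
(i) $\delta(s*y)=\delta(s)\delta(y)$ for all $s\in[PQ]$ and $y\in\cI*\cM$.
\newline
(ii) $\delta(\cI*\cM)=C$.
\newline
(iii) For each $y\in\cI*\cM$, the flow $\cM$ is the closure of the orbit $Py$.
\end{Lemma}
\begin{proof}
Since $\chi(L)$ is dense in $C$, a nonempty closed $L$-invariant subset of $\cI$ maps onto $C$. By the choice of $\cI$ it meets every nonempty open set, so it is all of $\cI$. Thus $\cI$ is minimal as an $L$-flow.

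Let $z\in\cM$ and $y\in\cJ=\cI*z$. The function $t\mapsto\chi(t)^{-1}\delta(t*z)$ on $\cI$ is continuous and $L$-invariant, hence constant. This gives (ii), and also $\delta(by)=\chi(b)\delta(y)$ for $b\in Q$. So $\delta(gy)=\delta(g)\delta(y)$ for all $g\in PQ$, and (i) follows by continuity.

The flow $\cJ$ is $Q$-invariant and $L$-minimal. Hence the closure of $Py$ contains $\cJ$, and so contains $PQy$. It therefore contains $[PQ]*y\supseteq\cM*y=\cM$.
\end{proof}

\subsection{The Ellis group}

Fix $y\in\cI*\cM$, and let $E=y*\cM$, with identity $e$. This is a copy of the Ellis group, and $E\subseteq\cI*\cM$. When $P=Q=G$ the next theorem is that of Chernikov and Simon, and as in their proof the injectivity comes from generic compact domination.

\begin{Theorem}\label{ellis}
The map $\delta:E\to C$ is an isomorphism of groups, and a homeomorphism for the $\tau$-topology.
\end{Theorem}
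\begin{proof}
It is a homomorphism by Lemma \ref{flow}(i). For $z\in\cI*\cM$ we have $e*z\in E$ and $\delta(e*z)=\delta(z)$, so it is onto by Lemma \ref{flow}(ii).

Suppose that $\alpha\in E$, $\delta(\alpha)=1$ and $\alpha\ne e$. The homeomorphism $z\mapsto z*\alpha$ of $\cM$ preserves $\delta$, by Lemma \ref{flow}(i). It has no fixed point, since $z*\alpha=z$ would give $(e*z)*\alpha=e*z$ in the group $E$.

Apply Fact \ref{nip}(iii) to $P$, and let $\cR\subseteq S_P$ be the image of the resulting subflow under inversion. Then $\cR$ is invariant under right translation by $P$, and each of its nonempty open subsets contains the $\chi$-preimage in $\cR$ of a nonempty open subset of $C$.

Choose a clopen $D\subseteq\cM$ which meets $\cR*y$ and is disjoint from $D*\alpha$. The map $t\mapsto t*y$ is continuous, so there is a nonempty open $A\subseteq C$ such that
$$t\in\cR\text{ and }\chi(t)\in A\quad\Longrightarrow\quad t*y\in D.$$
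Fix $s\in\cR$ with $\chi(s)\in A$, and put
$$Y=\{z\in\cM:\chi(s)\delta(z)\delta(y)^{-1}\in A\}.$$
This set is open in $\cM$, contains $y$, and satisfies $Y*\alpha=Y$.

Suppose $a\in P$ and $ay\in Y$. Then $sa\in\cR$ and $\chi(sa)\in A$. Hence
$$s*(ay)\in D\qquad\text{and}\qquad s*(ay*\alpha)\notin D.$$
By Lemma \ref{flow}(iii) these points $ay$ are dense in $Y$, and so are the points $ay*\alpha$. This contradicts Lemma \ref{tame}. So $\delta$ is injective on $E$.

Finally, suppose $z\in E$ is the limit of $g_ia_i$, with $g_i\to e$ and $a_i\in E$. Eventually $g_i\in PQ$, and $\delta(g_i)\to1$. By Lemma \ref{flow}(i), $\delta(z)=\lim\delta(a_i)$. Thus $\delta$ is a continuous bijection from a quasi-compact space to a Hausdorff space, and so is a homeomorphism.
\end{proof}

Proposition \ref{pair} and Theorem \ref{ellis} give our main result. Its last sentence holds because (A), (B) and (C) are preserved by elementary extensions.

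\begin{Theorem}\label{main}
Let $(K,v)$ be classical, let $G$ be a group definable in $(K,v)$ on a subset of $K^n$, and let $P$ be the definable, definably amenable subgroup constructed in Section 3.1. Then the Ellis group of $G$ is topologically isomorphic to $P/P^{00}$. The same $P$ serves over every elementary extension of $(K,v)$.
\end{Theorem}

\begin{Cor}\label{pure}
Let $K$ be a pure field which is classical for some valuation, for example an infinite dp-finite field. Every group $G$ definable in $K$ has a definably amenable subgroup $P$, definable in $K^{\ext}$, such that the Ellis group of $G$ is topologically isomorphic to $P/P^{00}$.
\end{Cor}
\begin{proof}
If $K$ is algebraically closed take $P=Q=G$. Otherwise let $(K,v)$ be classical. If $Kv$ is algebraically closed, replace $v$ by its coarsest coarsening with algebraically closed residue field, which exists by \cite[Section 4.4]{EP}.

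We check that $\pi$ is definable in $K^{\ext}$. Proposition \ref{linear} uses only the field and its topology, and the topology has a definable basis because $K$ is not separably closed \cite{PZ}. The other maps used in Theorem \ref{structure} are algebraic, except for the reductions in Case (iii). If $Kv$ is algebraically closed, then $\Delta\ne0$ in that case, so $w$ is a proper coarsening of $v$. Thus the residue fields of the valuations used are never separably closed. By Jahnke's theorem \cite{Jahnke}, such henselian valuations are externally definable in $K$.

So $P$ and $Q$ are definable in $K^{\ext}$. Property (A) passes from $(K,v)^{\ext}$ to its reduct $K^{\ext}$, property (B) is unchanged, and the proof of (C) applies in the theory of $K^{\ext}$. Now use Theorem \ref{ellis}.
\end{proof}

\section{Algebraic groups and groups over valuation rings}

In concrete cases one can apply Theorem \ref{ellis} to any convenient pair $P,Q$.

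\begin{Cor}\label{reductive}
Let $\mathbf G$ be a connected reductive group over a classical field $K$, and let $L$ be the group of $K$-points of the centralizer of a maximal split torus. Then the Ellis group of $\mathbf G(K)$ is $L/L^{00}$. In particular Newelski's conjecture holds for anisotropic $\mathbf G$.
\end{Cor}
\begin{proof}
Let $P$ and $Q$ be the groups of $K$-points of opposite minimal parabolic subgroups, with $P\cap Q=L$. Property (A) follows from Lemma \ref{aniso} and Proposition \ref{elliptic} as before. Property (B) holds because $PQ$ is the set of $K$-points of a nonempty Zariski open set and $\mathbf G(K)$ is Zariski dense. The unipotent radicals are iterated extensions of $K$-vector spaces, so equal their own $00$-components, and this gives (C).
\end{proof}

\begin{Example}
Let $K=\Q((t))$, and let $\cO=\Q[[t]]$, with maximal ideal $\m$. The Ellis groups of $SL(n,\cO)$ and $SL(n,K)$ are respectively
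$$(\hat\z\times\Z^*)^{n-1}\qquad\text{and}\qquad(\hat\z^2\times\Z^*)^{n-1}.$$
For $SL(n,\cO)$ take $P$ and $Q$ to be the two triangular subgroups. Membership in $PQ$ is a Zariski open condition on residues, which gives (B). The group $(\cO,+)^{00}$ is an ideal of bounded index, so equals $\cO$, which gives (C). Together with Corollary \ref{reductive}, this leaves us to compute the quotients of $\cO^*$ and $K^*$ by their $00$-components.

The global types in $\cO^*$ with transcendental residue form a subflow, which $1+\m$ fixes pointwise by Fact \ref{valued}(iii) (with $e=1$, as the residue characteristic is $0$). The stabilizer of an almost periodic type in this subflow is $(\cO^*)^{00}$ \cite{CS}. So $1+\m\subseteq(\cO^*)^{00}$, and $\cO^*/(\cO^*)^{00}$ is the corresponding quotient of $\Q^*$, namely $\hat\z\times\Z^*$. The value group $K^*/\cO^*$ contributes a quotient $\hat\z$. Hence $K^*/(K^*)^{00}$ is profinite, so equals $\varprojlim_m K^*/(K^*)^m=\hat\z^2\times\Z^*$.
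\end{Example}

\begin{Question}
Does Theorem \ref{main} hold for all groups interpretable in a classical field? Does it hold without the perfectness assumption?
\end{Question}
\noindent
{\em Explanation.} Lemma \ref{lift} and Theorem \ref{ellis} apply in both situations, so what is missing is the structure theory. For interpretable groups the proof of Proposition \ref{linear} fails, because an element with open centralizer may have infinitely many conjugates. Over imperfect fields property (T) fails, as the subfield $K^p$ shows.

\end{document}
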